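\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Long range scattering for the Maxwell-Schr\"odinger system:
existence of asymptotic states for arbitrarily large Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finite energy solutions of the Maxwell-Schr\"odinger system in space dimension 3, with no restriction on their size and no decay assumption on the Schr\"odinger data. If the energy density of the initial transverse field has a moment of some positive order, we prove that the solution has a Schr\"odinger asymptotic state. After removal of a long range phase, its profile converges weakly in $L^2$ and its wave packet amplitudes converge strongly in $L^p_{loc}$, $p<2$. This holds at all velocities, including those above the speed of light. Below that speed, weak convergence holds without the moment condition. We characterize the solutions whose profile converges strongly in $L^2$, show that they include all solutions with almost free $L^4$ decay, and prove that they are stable.
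\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q40.

\noindent Key words: Long range scattering, asymptotic states, Maxwell-Schr\"odinger system.

\section{Introduction}

The subject of this paper is the behaviour for large time of the solutions of the Cauchy problem for the Maxwell-Schr\"odinger system (MS)$_3$, which couples a nonrelativistic charged wave function to its own classical electromagnetic field in $\R^{3+1}$. In the Coulomb gauge $\nabla\cdot A=0$, after elimination of the scalar potential, the system reads
\begin{equation}\label{MS}
\left\{\begin{array}{l}
i\partial_tu=-(1/2)\Delta_Au+g(|u|^2)u\\[1mm]
\Box A=Pj,\qquad j=\im\,\overline u\,\nabla_Au .
\end{array}\right.
\end{equation}
Here $u$ is complex valued, $A$ is $\R^3$ valued, $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A^2$, $\Box=\partial_t^2-\Delta$, $g(f)=(4\pi|x|)^{-1}*f$, and $P$ projects on divergence free vector fields.

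Global weak solutions of finite energy were obtained by Guo, Nakamitsu and Strauss \cite{GNS}, and global regular ones by Nakamura and Wada \cite{NW}. Bejenaru and Tataru \cite{BT} proved that the flow of regular solutions extends to a global continuous flow for data $(u,A,\partial_tA)(0)$ in $H^1\oplus H^1\oplus L^2$. That flow conserves the charge and the energy.

The system is of long range type, so that a phase has to be inserted when $u$ is compared with a free wave. Its scattering theory comprises two problems. The first one is to construct solutions with a given asymptotic state. For regular and localized states, it was solved by Tsutsumi \cite{Ts} and Shimomura \cite{Sh} for small data, by Ginibre and Velo \cite{GV1} for small Schr\"odinger data and large field data, and later for data of any size \cite{GV2,LW}.

The second problem is the converse one: given Cauchy data, find an asymptotic state. It has been solved for small localized solutions of the Hartree equation \cite{HN,KP} and of the Maxwell-Dirac system \cite{FST,HIS}, and for the linear Schr\"odinger equation in an external field with the decay of a regular free wave \cite{GV3}. For large solutions of equations with short range interactions, one can often extract the asymptotically free part without knowing what the remainder does \cite{Tao,LS,So}. We know of no published result on the second problem for (MS)$_3$.

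In the present paper we extract the asymptotically free part of the Schr\"odinger function for solutions of (MS)$_3$ of arbitrary size. The only a priori bounds that we use are those given by the conservation laws. There are two difficulties. First, those bounds give no pointwise decay of the potentials, and no regularity beyond $\dot H^1$. Second, a part of the wave function travels faster than light, and that part is in resonance with the field (Cherenkov effect).

We now describe the method. Let $F$ be the Fourier transform, and let
\[
U(t)=e^{it\Delta/2}=MDFM,\qquad M=e^{ix^2/2t},\qquad D=(it)^{-3/2}D_0(t),
\]
where $(D_0(t)f)(x)=f(x/t)$. Following \cite{GV3}, we define $w$ and $B$ for $t\ge1$ by
\begin{equation}\label{wB}
u=MDw,\qquad A=t^{-1}D_0(t)B .
\end{equation}
The space variable of $w$ and $B$ is a velocity, and the light cone becomes the unit sphere. The Schr\"odinger equation becomes
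\begin{equation}\label{weq}
i\partial_tw=Hw,\qquad H=-(2t^2)^{-1}\Delta_B+t^{-1}V,\qquad V=g(|w|^2)-x\cdot B .
\end{equation}
We define the phase by
\begin{equation}\label{phase}
\varphi(t)=\int_1^t ds\ s^{-1}V(s).
\end{equation}
Thus $\varphi$ is the integral of the electromagnetic potential along the rays through the origin, as in \cite{FST}, and $e^{i\varphi}w$ is the profile of $u$ in the radial gauge. Its convergence is proved in two steps.

\medskip
\noindent\underline{Step 1.} We test $w$ against approximate solutions of \eqref{weq}. The function $e^{-i\varphi}$ is too rough for that purpose. In linear scattering theory one would regularize the potential, or the phase, at a time dependent scale \cite{Ho,DG}; see also \cite{GV2}. We regularize instead the bounded function $e^{-i\varphi}$ itself, at a scale slightly below $t^{-1/2}$. The commutator with $V$ is then integrable in time by the energy bound. All that is needed of the phase is that its variation over distances $t^{-1/2}$ be small in $L^1_{loc}$. That step is carried out in Section 2.

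\medskip
\noindent\underline{Step 2.} We prove that the phase has that property. The main point is that the retarded potential of any current bounded in $L^1$ gains half a derivative in $L^1$ when it is integrated along rays. The exponent is that of the inverse square root singularity on a Cherenkov cone. The proof separates resonant from nonresonant directions, in the spirit of the averaging lemmas \cite{GLPS} and of the smoothing estimates known below the speed of light \cite{BGP}. That step is carried out in Section 3.

\medskip
We use the following notation. The norm in $L^r(\R^3)$ is $\|\cdot\|_r$, the norm in $L^r(K)$ is $\|\cdot\|_{r,K}$, and the scalar product $\langle\cdot,\cdot\rangle$ in $L^2$ is antilinear in its first argument. The letter $K$ denotes a ball centered at the origin and $\chi$ a real function in $\mathcal C_0^\infty(\R^3)$. We set $\omega=(-\Delta)^{1/2}$, $\tau_hf=f(\cdot-h)$ and $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$.

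A \emph{finite energy solution} is a solution of \eqref{MS} in the sense of distributions, with $\nabla\cdot A=0$, such that $(u,A,\partial_tA)$ is bounded and weakly continuous from $[0,\infty)$ to $H^1\oplus\dot H^1\oplus L^2$. This includes the solutions of \cite{BT}. For such a solution, $\nabla_Au$ is bounded in $L^2$, $\partial_tu$ in $H^{-1}$, and $j$ in $L^1\cap L^{3/2}$. Consequently $\partial_t|u|^2+\nabla\cdot j=0$, and $\|u\|_2$ is constant. Our moment condition is
\begin{equation}\label{mom}
\|\,|x|^\varepsilon\nabla A(0)\|_2+\|\,|x|^\varepsilon\partial_tA(0)\|_2<\infty
\end{equation}
for some $\varepsilon>0$. We may and do assume that $\varepsilon\le1/12$. We denote by $N$ a bound for \eqref{mom} and for the norm of the solution in $L^\infty(\R^+,H^1\oplus\dot H^1\oplus L^2)$. Finally we set
\begin{equation}\label{Gamma}
\beta=\varepsilon/72,\qquad \Gamma=\Gamma(t)=\exp\big(t^{-1-2\beta}\Delta/2\big).
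\end{equation}
The number $(\Gamma w)(t,x)$ is the amplitude of $u(t)$ on a Gaussian wave packet of velocity $x$, in the sense of \cite{IT}. Applying $\Gamma$ amounts to cutting off $U(-t)u(t)$ at the distance $t^{1/2+\beta}$.

Our main result is the following.

\begin{proposition}\label{P1}
Let $(u,A)$ be any finite energy solution satisfying \eqref{mom}. Then there exists $u_+\in H^1$ with $\|u_+\|_2\le\|u\|_2$ such that $w_+=Fu_+$ has the following properties as $t\to\infty$.

(1) $e^{i\varphi}w\to w_+$ weakly in $L^2$. For every $\chi$,
\begin{equation}\label{weak}
|\langle\chi,e^{i\varphi(t)}w(t)-w_+\rangle|\le C\,t^{-6\beta}.
\end{equation}

(2) $e^{i\varphi}\,\Gamma w\to w_+$ strongly in $L^p_{loc}$ for $1\le p<2$. For every $\chi$,
\begin{equation}\label{strong}
\|\chi\, e^{i\varphi(t)}\,\Gamma w(t)-\Gamma\, U(-1/t)\,\chi w_+\|_1\le C\,t^{-2\beta}.
\end{equation}
The estimates hold for all $t\ge1$, and $C$ depends only on $\chi$, $\varepsilon$ and $N$.
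\end{proposition}

We say that the solution \emph{scatters} if
\begin{equation}\label{scat}
\|u(t)-MD\,e^{-i\varphi(t)}w_+\|_2\to0\qquad\text{as }t\to\infty .
\end{equation}
By part (1), this is equivalent to $\|u_+\|_2=\|u\|_2$. To state when it happens, we define
\begin{equation}\label{d}
d(t)=\|(1-\Gamma)w(t)\|_2+\|w(t)\,\mathbf 1_{\{|w(t)|>t^\beta\}}\|_2 .
\end{equation}
We also split $A=A_0+A_1$, where
\begin{equation}\label{A0}
A_0=\cos\omega t\ A(0)+\omega^{-1}\sin\omega t\ \partial_tA(0).
\end{equation}
We split $B=B_0+B_1$ accordingly, and we let $\varphi_0(t)=-\int_1^tds\,s^{-1}x\cdot B_0(s)$. That part of the phase is explicitly determined by the Cauchy data.

\begin{proposition}\label{P2}
Let $(u,A)$ be as in Proposition \ref{P1}.

(1) One has $\|u\|_2-\|u_+\|_2\le\liminf_{t\to\infty}d(t)$. The solution scatters if and only if that lower limit is zero.

(2) The solution scatters if
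\begin{equation}\label{L4}
\int_1^\infty dt\ t^{1/2-\beta}\,\|u(t)\|_4^2<\infty .
\end{equation}

(3) If the solution scatters, then $(\varphi-\varphi_0)/\ln t\to g(|w_+|^2)-x\cdot\widetilde A_1$ in $L^1_{loc}$, where
\begin{equation}\label{At}
\widetilde A_1=P\int_0^1d\nu\ \nu^{-3}\,\omega^{-1}\sin(\omega(1-\nu))\,D_0(\nu)\,x|w_+|^2 .
\end{equation}

(4) Let $(u_n,A_n)$ and $(u,A)$ be solutions given by the flow of \cite{BT}. Assume that the data of $(u_n,A_n)$ converge to those of $(u,A)$ in $H^1\oplus H^1\oplus L^2$ and satisfy \eqref{mom} uniformly in $n$. Then $u_{n+}\to u_+$ weakly in $L^2$. If in addition $(u,A)$ scatters, then
\begin{equation}\label{stab}
\sup_{t\ge1}\|e^{i\varphi_n(t)}w_n(t)-e^{i\varphi(t)}w(t)\|_2\to0\qquad\text{as }n\to\infty .
\end{equation}
\end{proposition}

Below the speed of light, the asymptotic state exists without the moment condition.

\begin{proposition}\label{P3}
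For every finite energy solution, $e^{i\varphi(t)}w(t)$ has a weak limit in $L^2(\{|x|<1\})$ as $t\to\infty$.
\end{proposition}

\begin{remark}
These results fall short of asymptotic completeness. We do not prove that \eqref{scat} holds for every solution, and we do not study the asymptotic state of the field. Proposition \ref{P1} gives a decomposition $u=MDe^{-i\varphi}w_++r$, where $r$ is asymptotically orthogonal to $MDe^{-i\varphi}f$ for every $f\in L^2$. By Proposition \ref{P2}, the vanishing of $r$ follows from a decay estimate on $|u|$ alone. That estimate need not be sharp, since \eqref{L4} allows for a power loss with respect to the free rate $\|u\|_4=O(t^{-3/4})$. We have not tried to optimize $\beta$.
\end{remark}

\begin{remark}
The phase in part (3) of Proposition \ref{P2} is the logarithmic phase of \cite{GV1}, with the retarded potential in place of the advanced one. The difference comes from the fact that $A_0$ is defined here by the data at time zero.
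\end{remark}

\begin{remark}
The proof of Proposition \ref{P1} uses neither the sign of the interaction nor the form of the current. For instance it applies to the Wave-Schr\"odinger system $i\partial_tu=-(1/2)\Delta u+Au$, $\Box A=-|u|^2$. It suffices to replace $j$ by $-|u|^2$, $V$ by $B$ and $\Delta_B$ by $\Delta$, and to omit $P$. That system has standing waves, so that $r$ does not always vanish at that level of generality.
\end{remark}

\section{The asymptotic state under general assumptions}

In this section we perform Step 1. We consider a finite energy solution, and we assume that for some $\alpha$ with $0<\alpha\le1/24$, for every ball $K$ and for all $t\ge1$,
\begin{align}
&\|\nabla V(t)\|_{2,K}+\|\nabla B(t)\|_{2,K}\le C\,t^{1/2},\label{H1}\\
&\|B(t)\|_{4,K}\le C\,t^{1/2-\alpha},\label{H2}\\
&\|\tau_h\varphi(t)-\varphi(t)\|_{1,K}\le C\,t^{-\alpha}\qquad\text{for }|h|\le t^{-1/2}.\label{H3}
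\end{align}
We set $\delta=\alpha/6$ and $\beta=\alpha/36$. In Section 3 we shall take $\alpha=\varepsilon/2$, in agreement with \eqref{Gamma}. Constants $C$ may depend on $K$ and $\chi$. Constants $c$ depend only on the norm of the solution in the energy space. We fix a smooth even function $\zeta$ on $\R$ with $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

We first regularize the phase factor. Let $\rho\ge0$ be smooth, supported in the unit ball and of integral one, and let $\rho_\ell=\ell^{-3}\rho(\cdot/\ell)$. Given $\chi$, we define
\begin{equation}\label{q}
\theta=\chi e^{-i\varphi},\qquad q=\rho_\ell*\theta,\qquad \ell=t^{-1/2-\delta}.
\end{equation}
Both functions are supported in a ball independent of $t$.

\begin{lemma}\label{Lq}
The following estimates hold for all $t\ge1$ and $h\in\R^3$:
\begin{align}
&\|\tau_h\theta-\theta\|_2\le C\,t^{-3\delta}(1+t^{1/2}|h|),\label{q0}\\
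&\|q\|_\infty+\ell\|\nabla q\|_\infty\le C,\label{q1}\\
&\|q-\theta\|_2+\ell\|\nabla q\|_2+\ell^2\|\Delta q\|_2\le C\,t^{-3\delta},\label{q2}\\
&\|(i\partial_t-t^{-1}V)q\|_2\le C\,t^{-1-\delta}.\label{q3}
\end{align}
They require only \eqref{phase}, \eqref{H3} and the bound on $\nabla V$ in \eqref{H1}.
\end{lemma}

\begin{proof}
For real $a$ and $b$ one has $|e^{ia}-e^{ib}|^2\le2|a-b|$. Hence for $|h|\le t^{-1/2}$ and for a suitable $K$,
\[
\|\tau_h\theta-\theta\|_2^2\le C|h|^2+C\|\tau_h\varphi-\varphi\|_{1,K}\le C\,t^{-6\delta}.
\]
The general case of \eqref{q0} follows by dividing $h$ into steps of length at most $t^{-1/2}$.

The estimate \eqref{q1} holds because $\theta$ is bounded. If $k$ is an integrable kernel supported in $\{|h|\le\ell\}$ and of integral zero, then $k*\theta=\int dh\,k(h)(\tau_h\theta-\theta)$, so that
\begin{equation}\label{zero}
\|k*\theta\|_2\le C\,t^{-3\delta}\|k\|_1 .
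\end{equation}
This applies to $\nabla\rho_\ell$ and to $\Delta\rho_\ell$. Together with $q-\theta=\int dh\,\rho_\ell(h)(\tau_h\theta-\theta)$, it gives \eqref{q2}.

Finally $i\partial_t\theta=t^{-1}V\theta$, and therefore
\[
(i\partial_t-t^{-1}V)q=i(\partial_t\rho_\ell)*\theta+t^{-1}\int dh\,\rho_\ell(h)\,(\tau_hV-V)\,\tau_h\theta .
\]
The first term has $L^2$ norm at most $Ct^{-1-3\delta}$ by \eqref{zero}. The second one has $L^2$ norm at most $Ct^{-1}\ell\,\|\nabla V\|_{2,K}\le Ct^{-1-\delta}$.
\end{proof}

We next show that no charge escapes to infinite velocity.

\begin{lemma}\label{Ltight}
For every $R>0$,
\begin{equation}\label{tight}
\limsup_{t\to\infty}\|\min(|x|,R)\,w(t)\|_2\le c .
\end{equation}
In particular $\limsup_{t\to\infty}\|w(t)\mathbf 1_{\{|x|\ge R\}}\|_2\le c/R$.
\end{lemma}

\begin{proof}
Let $f$ be real and bounded, with $|\nabla f|\le1$. By the continuity equation,
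\[
\big|\partial_t\|fu\|_2^2\big|\le2\|fu\|_2\|\nabla_Au\|_2,
\]
so that $\|fu(T)\|_2\le\|fu(0)\|_2+cT$. We take $f=\min(|x|,RT)$ and divide by $T$. The term $\|\min(|x|/T,R)u(0)\|_2$ tends to zero as $T\to\infty$ by dominated convergence.
\end{proof}

We now come to the main result of this section.

\begin{proposition}\label{Pa}
Under the assumptions \eqref{H1}--\eqref{H3}, the conclusions of Proposition \ref{P1} hold. The constants depend only on $\chi$, $\alpha$, $\|u\|_2$ and the constants in those assumptions.
\end{proposition}

\begin{proof}
Let $T\ge1$. Let $\psi$ be a smooth solution of $i\partial_t\psi=-(2t^2)^{-1}\Delta\psi$ for $t\ge T$ such that
\[
\Lambda\equiv\sup_{t\ge T}\big(\|\psi(t)\|_\infty+t^{-1/2}\|\nabla\psi(t)\|_\infty\big)<\infty .
\]
We take $v=q\psi$ as an approximate solution of \eqref{weq}. Since $\nabla\cdot B=0$,
\[
(i\partial_t-H)v=\psi\,(i\partial_t-t^{-1}V)q+(2t^2)^{-1}\big(\psi\Delta q+2\nabla q\cdot\nabla\psi-2iB\cdot\nabla v-B^2v\big).
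\]
By Lemma \ref{Lq} and \eqref{H2},
\begin{align*}
\|\psi\Delta q\|_2&\le C\Lambda\,\ell^{-2}t^{-3\delta}=C\Lambda\,t^{1-\delta},\\
\|\nabla q\cdot\nabla\psi\|_2&\le C\Lambda\,t^{1/2}\ell^{-1}t^{-3\delta}=C\Lambda\,t^{1-2\delta},\\
\|B\cdot\nabla v\|_2&\le C\Lambda\,\ell^{-1}\|B\|_{2,K}\le C\Lambda\,t^{1-5\delta},\\
\|B^2v\|_2&\le C\Lambda\,\|B\|_{4,K}^2\le C\Lambda\,t^{1-12\delta}.
\end{align*}
Together with \eqref{q3}, this gives $\|(i\partial_t-H)v\|_2\le C\Lambda t^{-1-\delta}$.

Locally uniformly in time, $v$ has compact support, $v\in H^2$, $\partial_tv\in L^2$, $w\in H^1_{loc}$ and $\partial_tw\in H^{-1}_{loc}$. We may therefore differentiate $\langle v,w\rangle$, and the symmetry of $H$ yields
\begin{equation}\label{cook}
|\partial_t\langle v,w\rangle|\le\|(i\partial_t-H)v\|_2\,\|w\|_2 .
\end{equation}
We integrate \eqref{cook}, and we replace $q$ by $\theta$ at both ends by means of \eqref{q2}. With the notation $z=e^{i\varphi}w$, we obtain
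\begin{equation}\label{main}
|\langle\chi\psi(t),z(t)\rangle-\langle\chi\psi(T),z(T)\rangle|\le C\Lambda\,T^{-6\beta}\qquad\text{for }t\ge T .
\end{equation}

We first take $\psi=1$. Since $z$ is bounded in $L^2$ and $\chi$ is arbitrary, $z(t)$ has a weak limit $w_+$, which satisfies \eqref{weak} and $\|w_+\|_2\le\|u\|_2$. By Lemma \ref{Ltight} and weak lower semicontinuity, $\|\min(|x|,R)w_+\|_2\le c$ for all $R$. Hence $u_+=F^{-1}w_+\in H^1$. This proves part (1).

We next take $f\in L^2\cap L^\infty$ and
\[
\psi(t)=U(1/T-1/t)\,\Gamma(T)f .
\]
For $a>0$ and real $s$, the convolution kernel of $\exp((a+is)\Delta/2)$ has $L^1$ norm $(|a+is|/a)^{3/2}$. Thus $U(1/T-1/t)\Gamma(T)^{1/2}$ has norm at most $CT^{3\beta}$ on $L^\infty$. The operators $\Gamma(T)^{1/2}$ and $\nabla\Gamma(T)^{1/2}$ have norms at most $1$ and $CT^{1/2+\beta}$ on that space. Therefore $\Lambda\le CT^{4\beta}\|f\|_\infty$. As $t\to\infty$, $\psi(t)$ converges in $L^2$ to $U(1/T)\Gamma(T)f$. Taking that limit in \eqref{main} and then the supremum over $\|f\|_\infty\le1$, we obtain
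\begin{equation}\label{L1}
\|\Gamma(T)\chi z(T)-\Gamma(T)U(-1/T)\chi w_+\|_1\le C\,T^{-2\beta}.
\end{equation}
Now $\chi z=\overline\theta w$. If $G$ is the kernel of $\Gamma(T)$, it follows from \eqref{q0} that at time $T$
\[
\|\Gamma(\overline\theta w)-\overline\theta\,\Gamma w\|_1\le\int dh\,G(h)\,\|\tau_h\theta-\theta\|_2\,\|w\|_2\le C\,T^{-3\delta}.
\]
Together with \eqref{L1}, this proves \eqref{strong}. Since $\Gamma U(-1/t)\chi w_+\to\chi w_+$ in $L^2$, the function $e^{i\varphi}\Gamma w$ converges to $w_+$ in $L^1_{loc}$. It is bounded in $L^2$, so that it also converges in $L^p_{loc}$ for $p<2$.
\end{proof}

We finally turn to the conditions for strong convergence in $L^2$.

\begin{proposition}\label{Pb}
Under the assumptions \eqref{H1}--\eqref{H3}, parts (1) and (2) of Proposition \ref{P2} hold.
\end{proposition}

\begin{proof}
We set $\chi_R=\zeta(|x|/R)$.

\medskip
\noindent\underline{Part (1).} Let $w'=w\mathbf 1_{\{|w|\le t^\beta\}}$. Testing \eqref{strong}, with $\chi=\chi_R$, against $e^{i\varphi}w'$ gives
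\[
|\langle w',\chi_R\Gamma w\rangle|\le\|u\|_2\|w_+\|_2+Ct^{-\beta}.
\]
On the other hand
\[
|\langle w',\chi_R\Gamma w\rangle-\langle w,\chi_Rw\rangle|\le\|u\|_2\,d(t).
\]
Letting $t\to\infty$ and then $R\to\infty$, and using Lemma \ref{Ltight}, we obtain $\|u\|_2\le\|w_+\|_2+\liminf d(t)$. In particular the solution scatters if the lower limit is zero.

Conversely, assume \eqref{scat}. Then $|w|$ converges in $L^2$, so that the second term of \eqref{d} tends to zero. By \eqref{q0}, $\|(1-\Gamma)\chi e^{-i\varphi}\|_2\to0$ for every $\chi$. By density the same is true with $\chi$ replaced by $w_+$, so that the first term tends to zero as well.

\medskip
\noindent\underline{Part (2).} The assumption \eqref{L4} means that
\[
\eta(t)\equiv t^{-1-\beta}\big(1+\|w(t)\|_4^2\big)\in L^1([1,\infty)).
\]
The second term of \eqref{d} is at most $t^{-\beta}\|w\|_4^2\le t\,\eta(t)$, and has therefore lower limit zero. Since $0\le\Gamma\le1$, it suffices to show that
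\begin{equation}\label{goal}
\langle w,\Gamma w\rangle\to\|u\|_2^2\qquad\text{as }t\to\infty .
\end{equation}

Let $\lambda\ge2$, $R=\lambda^4$ and $T\ge1$. For $t\ge T$ we define
\[
\gamma(t)=\min\big((\lambda^2T)^{-1},\,t^{-1/2-\beta}\big),\qquad Q=\exp(\gamma^2\Delta/2),
\]
\[
v=\chi_Rw,\qquad \mu(t)=\langle v,Qv\rangle .
\]
Note that $Q=\Gamma$ for $t$ large, and that $\gamma(T)=(\lambda^2T)^{-1}$.

We first estimate $\mu(T)$. Since $\nabla w=t((MD)^{-1}\nabla u-ixw)$, we have $\|\nabla(\chi_\lambda w(T))\|_2\le c\lambda T$. By Lemma \ref{Ltight}, for $T$ large enough depending on $\lambda$,
\[
\|(1-Q)^{1/2}v(T)\|_2\le\gamma(T)\|\nabla(\chi_\lambda w(T))\|_2+\|(\chi_R-\chi_\lambda)w(T)\|_2\le c/\lambda .
\]
Using Lemma \ref{Ltight} once more to compare $\|v\|_2$ with $\|u\|_2$, we obtain
\begin{equation}\label{muT}
\mu(T)\ge\|u\|_2^2-c/\lambda^2 .
\end{equation}

We next estimate $\partial_t\mu$ from below. We have $i\partial_tv=Hv+t^{-2}f$, where
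\[
f=\nabla\cdot(w\nabla\chi_R)-i(B\cdot\nabla\chi_R)w-(1/2)(\Delta\chi_R)w .
\]
Since $\gamma$ is nonincreasing, $\partial_tQ\ge0$. Furthermore $Q$ commutes with $\Delta$. Hence
\begin{equation}\label{dmu}
\partial_t\mu\ge2\im\big\langle Qv,\ t^{-1}Vv+t^{-2}\big(iB\cdot\nabla v+(1/2)B^2v+f\big)\big\rangle .
\end{equation}
Let now $G$ be the kernel of $Q$, and let $K$ contain the support of $\chi_R$. We symmetrize the first two terms, after an integration by parts for the second one, as in the commutator lemma of \cite{DL}:
\begin{align*}
2\im\langle Qv,Vv\rangle&=\iint dx\,dy\ G(x-y)\,(V(x)-V(y))\,\im\big(\overline v(y)v(x)\big),\\
2\re\langle Qv,B\cdot\nabla v\rangle&=-\iint dx\,dy\ \nabla G(x-y)\cdot(B(x)-B(y))\,\re\big(\overline v(y)v(x)\big).
\end{align*}
By the H\"older inequality at fixed $x-y$, these quantities are bounded by $C\gamma\|\nabla V\|_{2,K}\|v\|_4^2$ and by $C\|\nabla B\|_{2,K}\|v\|_4^2$ respectively. The remaining terms satisfy
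\begin{align*}
|\langle Qv,B^2v\rangle|&\le\|B\|_{4,K}^2\|v\|_4^2,\\
|\langle Qv,f\rangle|&\le c\,(R\gamma)^{-1}+C\big(1+\|B\|_{4,K}\|w\|_4\big).
\end{align*}
We substitute these estimates into \eqref{dmu}, and use \eqref{H1}, \eqref{H2}, $\gamma\le t^{-1/2-\beta}$ and $\gamma^{-1}\le\lambda^2T+t^{1/2+\beta}$. This yields
\[
\partial_t\mu\ge-c\,\lambda^{-2}\,T\,t^{-2}-C\,\eta(t),
\]
where $C$ depends on $\lambda$ but not on $T$.

We choose $T$ so large that \eqref{muT} holds and that $C\int_T^\infty\eta\le\lambda^{-2}$. Then $\mu(t)\ge\|u\|_2^2-c/\lambda^2$ for all $t\ge T$. By Lemma \ref{Ltight}, $|\mu(t)-\langle w,\Gamma w\rangle|\le c/R$ for large $t$. Since $\lambda$ is arbitrary, \eqref{goal} follows.
\end{proof}

\section{Estimates of the potentials and completion of the proof}

In this section we verify the assumptions \eqref{H1}--\eqref{H3} and then prove Propositions \ref{P1}--\ref{P3}. The energy of $A_0$ is conserved. By scaling and by the Sobolev inequality, every finite energy solution therefore satisfies
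\begin{equation}\label{en}
\|\nabla B_k(t)\|_2+\|B_k(t)\|_6\le c\,t^{1/2},\qquad k=0,1 .
\end{equation}
For the Coulomb potential, the Hardy-Littlewood-Sobolev inequality and the local integrability of $|x|^{-2}$ give
\begin{equation}\label{coul}
\|\nabla g(|w|^2)\|_2\le c\,t^{1/2}\|u\|_{12/5}^2\le c\,t^{1/2},\qquad\|\nabla g(|w|^2)\|_{1,K}\le C\|u\|_2^2 .
\end{equation}
In particular \eqref{H1} always holds.

We first treat the free wave. This is the only place where \eqref{mom} is used.

\begin{lemma}\label{Lfree}
Assume \eqref{mom} with $\varepsilon\le1/12$. Then
\begin{equation}\label{free}
\|B_0(t)\|_{4,K}+\|\nabla B_0(t)\|_{1,K}\le C\,t^{1/2-\varepsilon/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\ge1$. We split the data in \eqref{A0} by multiplying them by $\zeta(|x|/\sqrt t)$ and by $1-\zeta(|x|/\sqrt t)$. This splits $B_0(t)$ into $B'+B''$. By \eqref{mom} and by the Hardy inequality in $\{|x|\ge\sqrt t\}$, the outer data have norm at most $Ct^{-\varepsilon/2}$ in $\dot H^1\oplus L^2$. Hence
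\[
\|\nabla B''\|_2+\|B''\|_6\le C\,t^{1/2-\varepsilon/2},\qquad\|\nabla B'\|_2+\|B'\|_6\le C\,t^{1/2}.
\]
By the Huygens principle, $B'$ is supported in $\{\,||x|-1|\le2t^{-1/2}\}$, a set of measure at most $Ct^{-1/2}$. The H\"older inequality then gives $\|\nabla B'\|_1\le Ct^{1/2-1/4}$ and $\|B'\|_4\le Ct^{1/2-1/24}$.
\end{proof}

We now turn to the retarded part. By uniqueness for the linear wave equation, $B_1=Pb$, where
\[
b(t,x)=t\,a(t,tx),\qquad a(t)=\int_0^tdt'\,\omega^{-1}\sin(\omega(t-t'))\,j(t').
\]
The kernel of $\omega^{-1}\sin\omega t$ is $t$ times the normalized measure on the sphere of radius $t$. Therefore $b(t)\in L^1\cap L^{3/2}$, and for bounded continuous $f$,
\begin{equation}\label{kirch}
\int dx\,b(t)f=\int_0^tdt'\int dy\ j(t',y)\,\frac{t-t'}{4\pi t^2}\int_{S^2}d\xi\ f\Big(\frac{y+(t-t')\xi}{t}\Big).
\end{equation}
In particular $\|b(t)\|_1\le J$, where $J=\sup_t\|j(t)\|_1$. The next lemma is the gain of half a derivative announced in the introduction. It uses no property of $j$ other than $J<\infty$.

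\begin{lemma}\label{Lhalf}
Let $0<S\le S'\le2S$ and let $b_S=\int_S^{S'}dt\,t^{-1}b(t)$. Let $f\in\mathcal C^1(\R^3)$ be bounded with bounded gradient, and let $e$ be a unit vector. Then, with an absolute constant $C$,
\begin{equation}\label{half}
\Big|\int dx\ b_S\ (e\cdot\nabla f)\Big|\le C\,J\,\|f\|_\infty^{1/2}\,\|\nabla f\|_\infty^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{kirch} and change variables from $t$ to $\sigma=1/t$. This gives
\begin{equation}\label{rep}
\int dx\ b_S\,(e\cdot\nabla f)=\frac1{4\pi}\int_0^{S'}dt'\int dy\ j(t',y)\,I(t',y),
\end{equation}
where
\[
I(t',y)=\int_\Sigma d\sigma\int_{S^2}d\xi\ r\,(e\cdot\nabla f)(Y),\qquad r=1-\sigma t',\qquad Y=\sigma y+r\xi,
\]
and $\Sigma=[1/S',1/\max(S,t')]$. The interval $\Sigma$ has length at most $1/S$, and on it $r$ is monotone with values in $[0,1]$. We shall show that
\begin{equation}\label{I}
|I(t',y)|\le C\,(St')^{-1/2}\,\|f\|_\infty^{1/2}\|\nabla f\|_\infty^{1/2}.
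\end{equation}
Substituting \eqref{I} into \eqref{rep} and integrating over $0<t'\le2S$ then gives \eqref{half}.

Fix $t'>0$ and $y$, and define
\[
L=t'+|y|,\qquad p(\xi)=L^{-1}(y\cdot\xi-t').
\]
Since $\partial_\sigma Y=y-t'\xi$, the quantity $Lp(\xi)$ is the normal velocity of the moving sphere described by $Y$. It does not depend on $\sigma$, and its zeros are the resonant directions. We have $|p|\le1$ and $|\nabla_\xi p|\le1$. Moreover for every $\kappa>0$,
\begin{equation}\label{meas}
\big|\{\xi\in S^2:|p(\xi)|\le\kappa\}\big|\le C\kappa .
\end{equation}
Indeed if $|y|\ge L/4$, that set lies between two parallel planes at distance at most $8\kappa$, while if $|y|<L/4$, then $|p|\ge1/2$. From \eqref{meas} and a dyadic decomposition,
\begin{equation}\label{p2}
\int_{|p|\ge\kappa}d\xi\ \big(|p|^{-1}+p^{-2}\big)\le C/\kappa .
\end{equation}

We split $I=I_1+I_2$ by inserting the factors $\zeta(p/\kappa)$ and $1-\zeta(p/\kappa)$. By \eqref{meas},
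\[
|I_1|\le C\,\kappa\,S^{-1}\|\nabla f\|_\infty .
\]
Where $p\ne0$, the vector field
\[
X(\xi)=e-\frac{e\cdot\xi}{L\,p(\xi)}\,(y-t'\xi)
\]
satisfies $X\cdot\xi=0$. It is therefore tangent to $S^2$, and
\begin{equation}\label{split}
r\,(e\cdot\nabla f)(Y)=\frac{e\cdot\xi}{L\,p}\ r\,\partial_\sigma\big(f(Y)\big)+X\cdot\nabla_\xi\big(f(Y)\big).
\end{equation}
We integrate the first term by parts in $\sigma$, which gives $|\int_\Sigma d\sigma\,r\,\partial_\sigma(f(Y))|\le3\|f\|_\infty$. We integrate the second one by parts on $S^2$. Since $|X|\le C|p|^{-1}$ and $|\nabla_\xi X|\le Cp^{-2}$, the divergence of $(1-\zeta(p/\kappa))X$ is bounded by $Cp^{-2}$, and it vanishes for $|p|<\kappa$. By \eqref{p2}, and since $L\ge t'$ and $2S\ge t'$,
\[
|I_2|\le C\,\kappa^{-1}(L^{-1}+S^{-1})\|f\|_\infty\le C\,(\kappa t')^{-1}\|f\|_\infty .
\]
Optimizing over $\kappa>0$ yields \eqref{I}.
\end{proof}

We can now estimate $B_1$.

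\begin{lemma}\label{Lret}
Let $W(t)=\int_1^tds\,s^{-1}B_1(s)$. For every finite energy solution, for $t\ge1$ and $0<|h|\le1$,
\begin{align}
&\|B_1(t)\|_4\le C\,t^{9/20},\label{r1}\\
&\|W(t)\|_{1,K}+|h|^{-1/2}\|\tau_hW(t)-W(t)\|_{1,K}\le C(1+\ln t).\label{r2}
\end{align}
\end{lemma}

\begin{proof}
The operator $P$ is of weak type $(1,1)$, so that $B_1(t)=Pb(t)$ is bounded in weak $L^1$. Interpolation with the $L^6$ bound in \eqref{en} gives \eqref{r1}, because $1/4=1/10+(9/10)(1/6)$.

The interval $[1,t]$ is a union of at most $C(1+\ln t)$ intervals $[S,S']$ as in Lemma \ref{Lhalf}. It is therefore enough to prove \eqref{r2} with $W$ replaced by $Pb_S$ and without the logarithm. Let $1=\sum_{k\ge0}\Pi_k$ be an inhomogeneous Littlewood-Paley decomposition with radial symbols. Since $\|b_S\|_1\le J$, the Fourier transform of $\Pi_0Pb_S$ is bounded and has compact support. Hence $\Pi_0Pb_S$ and its gradient are bounded by $CJ$.

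Let now $k\ge1$ and $\|f\|_\infty\le1$. Then $\Pi_kf=\nabla\cdot f_k$, where $f_k=\nabla\Delta^{-1}\Pi_kf$ satisfies $\|f_k\|_\infty\le C2^{-k}$ and $\|\nabla f_k\|_\infty\le C$. By Lemma \ref{Lhalf} and duality, $\|\Pi_kb_S\|_1\le CJ2^{-k/2}$. On a dyadic annulus of frequencies, $P$ acts as the convolution with a kernel whose $L^1$ norm is independent of $k$. By the Bernstein inequality,
\[
\|\Pi_kPb_S\|_1\le CJ\,2^{-k/2},\qquad\|(\tau_h-1)\Pi_kPb_S\|_1\le CJ\,2^{-k/2}\min(1,2^k|h|).
\]
Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We take $\alpha=\varepsilon/2\le1/24$. We have already seen that \eqref{H1} holds, and \eqref{H2} follows from \eqref{free} and \eqref{r1}. To verify \eqref{H3} we write
\begin{equation}\label{phisplit}
\varphi=\varphi_0+\varphi_1,\qquad\varphi_1(t)=\int_1^tds\,s^{-1}g(|w(s)|^2)-x\cdot W(t).
\end{equation}
Let $|h|\le t^{-1/2}$. By \eqref{free}, applied in a larger ball,
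\[
\|\tau_h\varphi_0-\varphi_0\|_{1,K}\le C|h|\int_1^tds\,s^{-1/2-\alpha}\le C\,t^{-\alpha}.
\]
By \eqref{coul} and \eqref{r2},
\begin{equation}\label{phi1}
\|\tau_h\varphi_1-\varphi_1\|_{1,K}\le C|h|^{1/2}(1+\ln t)\le C\,t^{-1/24}.
\end{equation}
Thus \eqref{H3} holds. All constants depend only on $K$, $\varepsilon$ and $N$, and the result follows from Proposition \ref{Pa}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Parts (1) and (2) now follow from Proposition \ref{Pb}.

\medskip
\noindent\underline{Part (3).} If the solution scatters, then $|w|^2\to|w_+|^2$ in $L^1$, so that $g(|w|^2)\to g(|w_+|^2)$ in $L^1_{loc}$. By \eqref{phisplit}, it remains to show that $W(t)/\ln t\to\widetilde A_1$ in $L^1_{loc}$. By \eqref{r2} and the Riesz-Kolmogorov theorem, the family $W(t)/\ln t$, $t\ge2$, is relatively compact in that space. It is therefore enough to show that $B_1(t)\to\widetilde A_1$ in the sense of distributions.

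The rescaled current is
\[
\widetilde\jmath(t,x)\equiv t^3j(t,tx)=x|w|^2+t^{-1}\im\,\overline w\,\nabla_Bw .
\]
The function $t^{-1}\nabla_Bw=(MD)^{-1}\nabla_Au-ixw$ is bounded in $L^2_{loc}$. By \eqref{H1} and \eqref{H2}, $\|\nabla_B(\chi e^{-i\varphi})\|_2\le Ct^{1/2}$. An integration by parts then shows that $t^{-1}e^{i\varphi}\nabla_Bw\to0$ weakly in $L^2_{loc}$. Since $e^{i\varphi}w$ converges strongly, $\widetilde\jmath(t)\to x|w_+|^2$ in the sense of distributions. As $\widetilde\jmath$ is bounded in $L^1$, the convergence holds against all continuous functions tending to zero at infinity.

For such a function $f$, \eqref{kirch} can be rewritten as
\[
\int dx\,b(t)f=\int_0^1d\nu\,\frac{1-\nu}{4\pi}\int dy\ \widetilde\jmath(\nu t,y)\int_{S^2}d\xi\ f\big(\nu y+(1-\nu)\xi\big).
\]
By dominated convergence in $\nu$, this tends to the same expression with $\widetilde\jmath(\nu t,y)$ replaced by $y|w_+(y)|^2$. Finally $P$ maps $\mathcal C_0^\infty$ into continuous functions tending to zero at infinity. Hence $B_1(t)=Pb(t)$ converges to the distribution \eqref{At}.

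\medskip
\noindent\underline{Part (4).} Let $z_n=e^{i\varphi_n}w_n$ and $z=e^{i\varphi}w$. By the continuity of the flow, $w_n\to w$ in $L^2$ and $\varphi_n\to\varphi$ in $L^2_{loc}$, uniformly on bounded time intervals. Hence $z_n\to z$ in $L^2$, uniformly on such intervals. By the conservation laws, $N$ can be taken independent of $n$, so that \eqref{weak} holds uniformly in $n$. It follows that
\begin{equation}\label{unif}
\sup_{t\ge1}|\langle f,z_n(t)-z(t)\rangle|\to0
\end{equation}
for $f\in\mathcal C_0^\infty$, and then uniformly for $f$ in any compact subset of $L^2$. Letting $t\to\infty$ gives the weak convergence of the asymptotic states.

If $(u,A)$ scatters, the set $\{z(t):t\ge1\}$ is relatively compact in $L^2$. Then \eqref{stab} follows from \eqref{unif} and from
\[
\|z_n-z\|_2^2=\|u_n\|_2^2-\|u\|_2^2-2\re\langle z,z_n-z\rangle .\qedhere
\]
\end{proof}

It remains to remove the moment condition below the speed of light. In that region $\varphi_0$ satisfies an elliptic equation, and Lemma \ref{Lfree} can be replaced by the following one.

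\begin{lemma}\label{Lell}
Let $K$ have radius less than $1$, and let $m(t)=\|\varphi_0(t)\|_{H^2(K)}+\|B_0(t)\|_{H^1(K)}$. For every finite energy solution,
\begin{equation}\label{m}
m(t)\le C\,t^{1/2},\qquad\int_1^\infty dt\ t^{-2}m(t)^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $r<1$ be larger than the radius of $K$. Let $e(t)$ be the norm of $(\nabla A_0,\partial_tA_0,t^{-1}A_0)(t)$ in $L^2(\{|x|<rt\})$. By the Huygens principle, $e(t)$ depends only on the data in the annulus $(1-r)t\le|x|\le2t$. Cutting off the data outside a larger annulus, and using energy conservation and the Hardy inequality, we obtain
\[
e(t)^2\le C\int_{(1-r)t/2\le|x|\le3t}dx\ \big(|\nabla A(0)|^2+|\partial_tA(0)|^2+|x|^{-2}|A(0)|^2\big).
\]
Hence $e$ is bounded and $\int_1^\infty dt\,t^{-1}e(t)^2<\infty$.

Since $\nabla\cdot A_0=0$, the function $x\cdot A_0$ solves the free wave equation, a fact also exploited in \cite{GV1}. With $Z=x\cdot\nabla$, that equation becomes in the variables \eqref{wB}
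\[
(\Delta-Z^2-Z)(x\cdot B_0)=t\partial_t\,(t\partial_t-2Z-1)(x\cdot B_0).
\]
Integrating with respect to $dt/t$ gives
\[
(\Delta-Z^2-Z)\varphi_0(t)=-\big[(s\partial_s-2Z-1)(x\cdot B_0(s))\big]_{s=1}^{s=t}.
\]
The operator on the left is elliptic for $|x|<1$. In the ball of radius $r$, the right hand side has $L^2$ norm at most $C(1+t^{1/2}e(t))$, and $B_0(t)$ has $H^1$ norm at most $Ct^{1/2}e(t)$. By interior elliptic regularity,
\[
m(t)\le C\Big(1+t^{1/2}e(t)+\int_1^tds\ s^{-1/2}e(s)\Big).
\]
The estimates \eqref{m} follow from the properties of $e$ and from the one dimensional Hardy inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $\chi$ be supported in the interior of a ball $K$ of radius less than $1$. Let $V_1=g(|w|^2)-x\cdot B_1$, so that $\partial_t\varphi_1=t^{-1}V_1$. The estimates \eqref{en}, \eqref{coul} and \eqref{phi1} do not depend on \eqref{mom}. They show that Lemma \ref{Lq} applies to the pair $(V_1,\varphi_1)$ with $\alpha=1/24$. Let $q=\rho_\ell*(\chi e^{-i\varphi_1})$, which is supported in $K$ for large $t$, and let
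\[
v=e^{-i\varphi_0}q,\qquad B_*=B+\nabla\varphi_0 .
\]
Then
\[
e^{i\varphi_0}(i\partial_t-H)v=(i\partial_t-t^{-1}V_1)q+(2t^2)^{-1}\big(\Delta q-2iB_*\cdot\nabla q-i(\Delta\varphi_0)q-B_*^2q\big).
\]
By \eqref{r1} and the Sobolev inequality, $\|B_*\|_{4,K}\le C(t^{9/20}+m(t))$. By interpolation between \eqref{q1} and \eqref{q2}, $\|\nabla q\|_4\le Ct^{1/2-\delta/2}$. Using Lemmas \ref{Lq} and \ref{Lell}, we obtain for large $t$
\[
\|(i\partial_t-H)v\|_2\le C\big(t^{-1-\delta/2}+t^{-2}m(t)^2\big),
\]
which is integrable at infinity. By \eqref{cook}, $\langle v,w\rangle$ has a limit. By \eqref{q2}, $\langle\chi,e^{i\varphi}w\rangle$ has the same limit. Since $e^{i\varphi}w$ is bounded in $L^2$, the result follows.
\end{proof}

\end{document}
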